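\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\ensuremath{\mathbb A}}
\newcommand{\SP}{\Sigma\Pi}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\zeros}[1]{\mathbf{0}_{#1}}
\newcommand{\ones}[1]{\mathbf{1}_{#1}}
\newcommand{\hgt}{\mathsf{hgt}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\qm}{\mathord{?}}
\newcommand{\equal}{\mathtt{equal}}
\newcommand{\case}{\smallskip\noindent$\bullet\;\;$}

\title{A short solution of the word problem\\ for $\SP$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short solution of the word problem for $\SP$-categories}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Cockett and Santocanale showed that equality of cut-free terms
  $s,t : X \to A$ in a free category with finite sums and products,
  units included, is decidable in polynomial time. We give a short
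  proof of their theorem.

  To each term we attach a set of occurrences of $0$ in its domain and
  a set of occurrences of $1$ in its codomain. The permuting
  conversions preserve both. The first set tells which subformulas of
  the domain may be collapsed to $0$, and after this collapse a
  coproduct injection can be cancelled. This fact and its dual yield a
  recursive procedure that runs in time
  $O((\hgt(X)+\hgt(A))\cdot|X|\cdot|A|)$ over any base category, where
  comparing two arrows of the base counts as one step.

  \vskip 2pt

  {\bf Keywords.} $\SP$-categories, word problem, additive linear
  logic, units.
\end{abstract}

\section*{Introduction}

We give an elementary proof that the word problem for free
$\SP$-categories is solvable in polynomial time. A $\SP$-category has
chosen finite sums and products, among them an initial object $0$ and a
terminal object $1$. No distributive law is assumed.

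Cockett and Seely \cite{CS01} described the free $\SP$-category
$\SP(\A)$ on a category $\A$ by cut-free terms modulo permuting
conversions. This reduces equality to a finite search, but the search
can take exponential time. When the units are absent, or are identified
with each other, there are good combinatorial representations of the
arrows \cite{HJ99,HvG03,DP09}. Distinct units are harder, because
injections stop being monic. For instance, the two projections
$0\times 0\to 0$ are different, yet the injection $0\to 0+1$ makes them
equal.

The polynomial bound is due to Cockett and Santocanale \cite{CS09}.
They analyse the maps from a product to a sum through Joyal's softness
property \cite{Joyal95}, and base their algorithm on two structural
theorems, weak disjointness and bouncing. Their extended abstract gives
the algorithm for $\SP(\emptyset)$, with running time
$O((\hgt(X)+\hgt(A))\cdot|X|\cdot|A|)$ on terms $X\to A$. For a general
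base category it omits the proof of bouncing and defers the algorithm,
which has to construct non-trivial bouncers. Heijltjes \cite{H11,H12}
found a second solution, in which a term is translated to a proof net
and the net is saturated with links to the units. His algorithm is very
simple. Its correctness proof is substantial, and the difficulty is to
show that nets with the same saturation are equivalent.

Our proof rests on the following observation. If $\sigma_j$ is an
injection, then $f;\sigma_j$ need not determine $f$, but it does
determine the restriction of $f$ to a suitable retract of the domain.
The retract is obtained by replacing some subformulas by $0$, and it can
be read off from any term for $f;\sigma_j$. We may therefore cancel one
injection or projection at a time, provided that we shrink the opposite
type as we go. Restriction is just composition, so it respects equality
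automatically. The argument needs no softness, no proof nets and no
bouncers, and it gives the bound above for every $\A$.

Several ingredients come from the two earlier solutions. The central
role of points and copoints, and the plan of annotating a term and then
recursing on its factorizations, are from \cite{CS09}. Our invariant is
modelled on a small part of Heijltjes's saturated net, the links between
a unit and the root of the opposite type. What we add is a direct
recursion for this invariant and the cancellation theorem that it
supports. We claim no gain in speed over saturation, and we do not
reprove that saturated nets are canonical. The only result that we
import is the presentation of $\SP(\A)$ from \cite{CS01}.

Section~\ref{sec:terms} recalls that presentation.
Section~\ref{sec:units} defines the invariant and explains what it
records, and Section~\ref{sec:pruning} proves the cancellation theorem.
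Section~\ref{sec:consequences}, which is not needed afterwards, recovers
the two structural theorems of \cite{CS09} as corollaries.
Section~\ref{sec:dp} gives the procedure and its running time.

\section{Terms for free $\SP$-categories}
\label{sec:terms}

The objects of $\SP(\A)$ are the \emph{types}
\[
  T \;::=\; \eta(x) \mid 0 \mid 1 \mid T+T \mid T\times T\,,
\]
with $x$ an object of $\A$. We regard a type as a tree and call its
occurrences of subformulas \emph{nodes}. A node \emph{lies in} itself
and in each of its ancestors. We write $|X|$ for the number of nodes of
$X$, and $\hgt(X)$ for the number of nodes on a longest branch.

The (cut-free) \emph{terms} are generated by three \emph{axioms},
\[
  \eta(k):\eta(x)\to\eta(a)\ \ (k:x\to a\text{ in }\A),\qquad
  \qm:0\to A,\qquad \bang:X\to 1,
\]
and by two \emph{left rules} and two \emph{right rules}:
\[
  \begin{array}{l@{\qquad}c@{\qquad}c}
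    \text{left:} &
    \dfrac{u:X_i\to A}{\pi_i(u):X_0\times X_1\to A} &
    \dfrac{u_0:X_0\to A\quad u_1:X_1\to A}{\{u_0,u_1\}:X_0+X_1\to A}
    \\[14pt]
    \text{right:} &
    \dfrac{u:X\to A_j}{\sigma_j(u):X\to A_0+A_1} &
    \dfrac{u_0:X\to A_0\quad u_1:X\to A_1}
          {\langle u_0,u_1\rangle:X\to A_0\times A_1}
  \end{array}
\]
Each subterm of a term $X\to A$ goes from a node of $X$ to a node of
$A$. Let $\equiv$ be the congruence on terms generated by the well-typed
instances of the equations in Figure~\ref{fig:equations}.

\begin{figure}[ht]
  \[
    \begin{array}{|@{\quad}l@{\quad}l@{\quad}|}
      \hline
      & \\[-6pt]
      \text{(E1)} &
      \pi_i(\langle f,g\rangle)=\langle\pi_i(f),\pi_i(g)\rangle
      \qquad
      \sigma_j(\{f,g\})=\{\sigma_j(f),\sigma_j(g)\}\\[4pt]
      \text{(E2)} &
      \pi_i(\sigma_j(f))=\sigma_j(\pi_i(f))\\[4pt]
      \text{(E3)} &
      \{\langle f_{00},f_{01}\rangle,\langle f_{10},f_{11}\rangle\}
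      =\langle\{f_{00},f_{10}\},\{f_{01},f_{11}\}\rangle\\[4pt]
      \text{(E4)} &
      \pi_i(\bang)=\bang\qquad \{\bang,\bang\}=\bang\qquad
      \sigma_j(\qm)=\qm\qquad \langle\qm,\qm\rangle=\qm\qquad
      \bang=\qm\\[4pt]
      \hline
    \end{array}
  \]
  \caption{The permuting conversions}
  \label{fig:equations}
\end{figure}

\begin{proposition}[Cockett and Seely \cite{CS01}]
  Every arrow of $\SP(\A)$ is denoted by a term, and two parallel terms
  $s,t$ denote the same arrow if and only if $s\equiv t$.
\end{proposition}

Composition is written $f;g$, in diagrammatic order. The terms
$\pi_i(u)$ and $\sigma_j(u)$ denote the composites $\pi_i;u$ and
$u;\sigma_j$ with a projection and an injection, and the other
constructors have their usual meaning. We use $\equiv$ also for equality
of arrows, and calculate freely with the laws of sums and products. The
word problem is to decide, for given terms $s,t:X\to A$, whether
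$s\equiv t$.

Reversing arrows exchanges $0$ with $1$, sums with products, and left
rules with right rules, and it preserves Figure~\ref{fig:equations}.
Every definition and statement below thus has a dual.

\section{An account of the units}
\label{sec:units}

Let $\zeros X$ be the set of leaves of $X$ labelled $0$, the
\emph{zeros} of $X$. A set $Z\subseteq\zeros X$ \emph{refutes} a leaf if
it contains that leaf, refutes a sum if it refutes both summands, and
refutes a product if it refutes at least one factor.

A \emph{copoint} of a node $Y$ is a term $c:Y\to0$. It is built by left
rules from axioms $\qm$, and we say that $c$ is \emph{in $Z$} if the
domains of these axioms all belong to $Z$. So $Z$ refutes $Y$ exactly
when $Y$ has a copoint in $Z$. A node that has a copoint is
\emph{copointed}.

Let $\overline Z\supseteq Z$ be the set of zeros that lie in some node
refuted by $Z$. Then
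\begin{equation}
  \label{eq:closure}
  \text{every node refuted by $\overline Z$ lies in a node refuted by $Z$.}
\end{equation}
Indeed, a lowest counterexample is not a leaf. Each of its children that
is refuted by $\overline Z$ lies in a node refuted by $Z$, which can
only be that child. But then $Z$ refutes the counterexample itself.
Consequently $Z$ and $\overline Z$ have the same maximal refuted nodes.

Dually, we have the set $\ones A$ of leaves of $A$ labelled $1$, the
nodes \emph{proved} by a set $U\subseteq\ones A$, the closure
$\overline U$, \emph{points} $p:1\to B$, and \emph{pointed} nodes. If
$c$ is a copoint of $Y$ and $p$ is a point of $A$, then
\begin{equation}
  \label{eq:disconnect}
  c;\qm \;\equiv\; \bang;p \;:\; Y\to A\,,
\end{equation}
since both sides equal the composite $Y\to0\to1\to A$.

Figure~\ref{fig:invariant} attaches to each term $t:X\to A$ two sets,
$\Zs(t)\subseteq\zeros X$ and $\Us(t)\subseteq\ones A$. The two columns
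are dual to each other.

\begin{figure}[ht]
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{|@{\;\;}c@{\;\;}|@{\;\;}l@{\;\;}|@{\;\;}l@{\;\;}|}
      \hline
      t:X\to A & \Zs(t) & \Us(t)\\
      \hline
      \eta(k),\ \qm,\ \bang & \zeros X & \ones A\\
      \hline
      \{u_0,u_1\} & \Zs(u_0)\cup\Zs(u_1) & \Us(u_0)\cap\Us(u_1)\\
      \hline
      \langle u_0,u_1\rangle & \Zs(u_0)\cap\Zs(u_1) & \Us(u_0)\cup\Us(u_1)\\
      \hline
      \pi_i(u)
        & \zeros X\ \text{ if $\Us(u)$ proves $A$,}
        & \overline{\Us(u)}\ \text{ if $X$ is copointed,}\\
        & \Zs(u)\ \text{ otherwise}
        & \Us(u)\ \text{ otherwise}\\
      \hline
      \sigma_j(u)
        & \overline{\Zs(u)}\ \text{ if $A$ is pointed,}
        & \ones A\ \text{ if $\Zs(u)$ refutes $X$,}\\
        & \Zs(u)\ \text{ otherwise}
        & \Us(u)\ \text{ otherwise}\\
      \hline
    \end{array}
  \]
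  \caption{The invariant. Closures are taken in $X$ and in $A$.}
  \label{fig:invariant}
\end{figure}

\begin{lemma}
  \label{lem:invariance}
  If $s\equiv t$, then $\Zs(s)=\Zs(t)$ and $\Us(s)=\Us(t)$.
\end{lemma}

\begin{proof}
  We first show, by induction on $t:X\to A$, that
  \begin{equation}
    \label{eq:full}
    \text{if $\Us(t)$ proves $A$, then $\Zs(t)=\zeros X$.}
  \end{equation}
  Axioms are clear. In a tuple or a cotuple, the induction hypothesis
  applies to both premises. For $\pi_i(u)$, the dual of
  \eqref{eq:closure} shows that $\Us(u)$ proves $A$, and the table gives
  the result. For $\sigma_j(u)$, the type $A$ is pointed, so
  $\Zs(t)=\overline{\Zs(u)}$. Either $\Zs(u)$ refutes $X$, or else
  $\Us(u)$ proves $A_j$ and $\Zs(u)=\zeros X$ by induction. In both
  cases $\overline{\Zs(u)}=\zeros X$.

  The two sets of a compound term depend only on its last rule, its
  type and the sets of its premises. So it suffices to check the
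  equations, up to duality, at a type $X\to A$.

  \case (E1), first equation, with $f:X_i\to A_0$ and $g:X_i\to A_1$.
  The two values of $\Us$ agree because the closure of
  $\Us(f)\cup\Us(g)$ in $A_0\times A_1$ is the union of the closures in
  the two factors. If $\Us(f)$ proves $A_0$ and $\Us(g)$ proves $A_1$,
  both values of $\Zs$ are $\zeros X$. If neither holds, both are
  $\Zs(f)\cap\Zs(g)$. If only one holds, say the first, then
  $\Zs(f)=\zeros{X_i}$ by \eqref{eq:full}, and both values are $\Zs(g)$.

  \case (E2), with $f:X_i\to A_j$. This equation is self-dual, so we
  check $\Zs$ only. If $A$ is not pointed, both sides give $\Zs(f)$. Let
  $A$ be pointed. If $\Us(f)$ proves $A_j$ or $\Zs(f)$ refutes $X_i$,
  both sides give $\zeros X$. Otherwise they give the closures of
  $\Zs(f)$ in $X_i$ and in $X$. These agree, as $\Zs(f)$ does not refute
  $X$.

  \case (E3). Put $Z_{ik}=\Zs(f_{ik})\subseteq\zeros{X_i}$. As $X_0$ and
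  $X_1$ are disjoint,
  $(Z_{00}\cap Z_{01})\cup(Z_{10}\cap Z_{11})
  =(Z_{00}\cup Z_{10})\cap(Z_{01}\cup Z_{11})$.
  The case of $\Us$ is dual.

  \case (E4). Every term here receives the sets $\zeros X$ and
  $\ones A$. \qed
\end{proof}

Informally, $\Zs(t)$ lists the zeros at which $t$ can stop before it has
made any move in its codomain. To make this precise, call $L[\;]$ a
\emph{left context} if it is a term $X\to A$ with one hole, and only
left rules occur on the path from the root to the hole. The hole has
type $Y\to A$ for a node $Y$ of $X$, and $Y$ determines the rules on the
path. Hence postcomposition and tupling can be pushed into the hole. For
contexts with their holes at $Y$, we have
\begin{equation}
  \label{eq:push}
  L[v];d\equiv L'[v;d]\,,\qquad
  \langle L_0[v_0],L_1[v_1]\rangle\equiv L''[\langle v_0,v_1\rangle]\,,
\end{equation}
where $L'$ and $L''$ are again left contexts with their holes at $Y$.
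Given a copoint $c$ of $Y$, we say that $t$ \emph{stops with $c$} if
$t\equiv L[c;\qm]$ for some left context $L$. When $Y=X$, this says that
$t\equiv c;\qm$.

\begin{lemma}
  \label{lem:stop}
  Let $t:X\to A$, and let $c$ be a copoint of a node $Y$ of $X$. If $c$
  is in $\Zs(t)$, then $t$ stops with $c$.
\end{lemma}

\begin{proof}
  We shall use the following remark.
  \begin{quote}
    $(*)$ If $t\equiv L[\bang;p]$, where $p$ is a point of $A$ and the
    hole of $L$ is at a node $Y'$ in which $Y$ lies, then $t$ stops with
    $c$.
  \end{quote}
  To see this, expand $\bang;p:Y'\to A$ by left rules along the path
  from $Y'$ to $Y$, with $\bang;p$ on every side branch, and apply
  \eqref{eq:disconnect} at $Y$.

  We prove the lemma and its dual together, by induction on $t$. The
  case $t=\eta(k)$ is vacuous, $t=\qm$ is trivial, and $t=\bang$ follows
  from $(*)$. There remain four cases.

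  \case $t=\pi_i(u)$ and $\Us(u)$ proves $A$. The dual induction
  hypothesis gives $u\equiv\bang;p$ for a point $p$ of $A$. So
  $t\equiv\bang;p$, and $(*)$ applies.

  \case $t=\sigma_j(u)$ and $A$ has a point $p$. By \eqref{eq:closure},
  $Y$ lies in a node that has a copoint $c'$ in $\Zs(u)$. By induction
  $u$ stops with $c'$. So $t\equiv L[c';\qm]\equiv L[\bang;p]$ for some
  $L$, by \eqref{eq:push} and \eqref{eq:disconnect}, and $(*)$ applies.

  \case $t$ ends with a right rule, and is not as in the previous case.
  Then $c$ is in $\Zs(u)$ for every premise $u$. Each premise stops with
  $c$, and so does $t$ by \eqref{eq:push}.

  \case $t$ ends with a left rule, and is not as in the first case. Then
  $\Zs(t)$ is the union of the sets $\Zs(u)$ of its premises. If
  $Y\neq X$, then $Y$ lies in the domain of a premise. That premise
  stops with $c$, and we extend its context by the last rule of $t$. If
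  $Y=X$, then $c$ ends with the same rule as $t$. The induction
  hypothesis, applied to corresponding premises of $t$ and $c$, gives
  $t\equiv c;\qm$. \qed
\end{proof}

Since left rules never shrink $\Zs$, the two lemmas show that, for a
zero $w$,
\begin{equation}
  \label{eq:meaning}
  w\in\Zs(t)\quad\text{iff}\quad
  t\equiv L[\qm]\text{ for a left context $L$ with its hole at $w$.}
\end{equation}

\section{Pruning and cancellation}
\label{sec:pruning}

Fix a type $X$ and a set $Z\subseteq\zeros X$, and call a node
\emph{dead} if $Z$ refutes it. We \emph{prune along $Z$} as follows. For
a node $Y$, the type $Y^\circ$ is obtained from $Y$ by replacing its
maximal dead nodes by $0$. For a term $u:Y\to B$, the term
$u^\circ:Y^\circ\to B$ is obtained by replacing each outermost subterm
that has a dead domain by $\qm$.

Using the functoriality of $+$ and $\times$, let $\iota:Y^\circ\to Y$
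act as $\qm$ on the new zeros and as the identity on the other leaves.
An immediate induction on $u$ gives $u^\circ\equiv\iota;u$. In
particular, \emph{pruning respects $\equiv$}. For the opposite
direction, choose a copoint $c_Y$ in $Z$ for each maximal dead node $Y$
of $X$. Let $\kappa:X\to X^\circ$ act as $c_Y$ on each such $Y$ and as
the identity elsewhere.

\begin{lemma}
  \label{lem:recover}
  If $t:X\to A$ and $Z\subseteq\Zs(t)$, then $t\equiv\kappa;t^\circ$.
\end{lemma}

\begin{proof}
  The arrow $\kappa;\iota$ is a composite of endomorphisms $e_Y$ of $X$,
  one for each maximal dead node $Y$, where $e_Y$ acts as $c_Y;\qm$ on
  $Y$ and as the identity elsewhere. By Lemma~\ref{lem:stop},
  $t\equiv L[c_Y;\qm]$ for some $L$. Hence
  \[
    e_Y;t\;\equiv\;L[c_Y;\qm;c_Y;\qm]\;\equiv\;L[c_Y;\qm]\;\equiv\;t\,,
  \]
  because $\qm;c_Y$ is the identity of $0$. So $\kappa;\iota;t\equiv t$.
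  \qed
\end{proof}

Now let $A=A_0+A_1$ and fix $j\in\{0,1\}$. The \emph{residual}
$r_j(t):Y^\circ\to A_j$ of a term $t:Y\to A$ is found by pruning $t$ and
deleting its injections into $A$, provided that all of these are
$\sigma_j$. Formally, $r_j(t)=\qm$ if $Y$ is dead or $t=\qm$, and
otherwise
\begin{align*}
  r_j(\pi_i(u))&=\pi_i(r_j(u))\,, &
  r_j(\sigma_j(u))&=u^\circ\,,\\
  r_j(\{u_0,u_1\})&=\{r_j(u_0),r_j(u_1)\}\,, &
  r_j(\sigma_{1-j}(u))&\ \text{ is undefined.}
\end{align*}
A term with an undefined part is undefined. The equation
$r_j(\sigma_j(u))=u^\circ$ holds for dead $Y$ as well. Whenever $r_j(t)$
is defined, we have $t^\circ\equiv r_j(t);\sigma_j$.

\begin{theorem}[Cancellation]
  \label{thm:cancel}
  Let $s=\sigma_j(u)$ and $t$ be terms $X\to A_0+A_1$, and prune along
  $Z=\Zs(s)$. Then $s\equiv t$ if and only if
  \[
    \Zs(t)=Z\,,\qquad r_j(t)\text{ is defined,}\qquad\text{and}\qquad
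    u^\circ\equiv r_j(t)\,.
  \]
\end{theorem}

\begin{proof}
  If the three conditions hold, Lemma~\ref{lem:recover} gives
  \[
    s\;\equiv\;\kappa;s^\circ\;\equiv\;\kappa;u^\circ;\sigma_j
    \;\equiv\;\kappa;r_j(t);\sigma_j\;\equiv\;\kappa;t^\circ\;\equiv\;t\,.
  \]

  Conversely, let $s\equiv t$. Then $s$ and $t$ are joined by a chain of
  steps, each of which applies one equation to one subterm. By
  Lemma~\ref{lem:invariance}, $\Zs$ takes the value $Z$ all along the
  chain. Since $r_j(s)=u^\circ$, it suffices to show that a step
  preserves both the definedness of the residual and its
  $\equiv$-class.

  A step within a subterm that has a dead domain does not affect the
  residual. A step within the argument $v$ of an injection into $A$ does
  not affect definedness, and at most replaces $v^\circ$ by an
  equivalent term. Any other step takes place in the hole of a left
  context, at a type $Y\to A$ with $Y$ not dead. Only three equations
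  have a sum as codomain:
  \[
    \sigma_k(\qm)=\qm\,,\qquad
    \sigma_k(\{f,g\})=\{\sigma_k(f),\sigma_k(g)\}\,,\qquad
    \sigma_k(\pi_i(f))=\pi_i(\sigma_k(f))\,.
  \]
  The first cannot be the one applied, for \eqref{eq:meaning} would give
  $Y\in Z$, and $Y$ would be dead. Consider the other two. If $k=j$, the
  two sides have the same residual, namely $\{f^\circ,g^\circ\}$ or
  $\pi_i(f^\circ)$. If $k\neq j$, neither side has a residual. For the
  left sides this is the definition. For the right sides it holds
  because a sum that is not dead has a summand that is not dead, and a
  product that is not dead has no dead factor. \qed
\end{proof}

\begin{example}
  The following is the example of \cite{CS09} that requires a
  non-trivial bouncer. For an arrow $k:x\to a$ of $\A$ and $m=0,1$, let
  \begin{gather*}
    X=((0\times0)+\eta(x))\times0\,,\qquad A=((1+1)\times\eta(a))+1\,,\\
    t_m=\sigma_0(\pi_0(\{\pi_m(\qm),
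      \langle\sigma_m(\bang),\eta(k)\rangle\}))\;:\;X\to A\,.
  \end{gather*}
  Both sets $\Zs(t_m)$ consist of the two leaves of $0\times0$.
  Cancelling $\sigma_0$ collapses this node and leaves
  $\pi_0(\{\qm,\langle\sigma_m(\bang),\eta(k)\rangle\})$. For both of
  these terms, $\Us$ consists of the two leaves of $1+1$. Cancelling
  $\pi_0$ by the dual theorem collapses $1+1$ to $1$ and leaves
  $\{\qm,\langle\bang,\eta(k)\rangle\}$ in both cases. So
  $t_0\equiv t_1$.
\end{example}

\section{Weak disjointness and bouncing}
\label{sec:consequences}

The two structural theorems of \cite{CS09} follow quickly from
cancellation. The decision procedure uses neither of them.

\begin{corollary}[Weak disjointness]
  If $\sigma_0(f)\equiv\sigma_1(g):X\to A_0+A_1$, then some copoint $c$
  of $X$ satisfies both $f\equiv c;\qm$ and $g\equiv c;\qm$.
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:cancel}, $r_0(\sigma_1(g))$ is defined, so the set
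  $\Zs(\sigma_0(f))=\Zs(\sigma_1(g))$ refutes $X$. By
  \eqref{eq:closure}, $X$ has a copoint $c$ in $\Zs(f)$ and a copoint
  $c'$ in $\Zs(g)$. Lemma~\ref{lem:stop} gives $f\equiv c;\qm$ and
  $g\equiv c';\qm$. If $A_0+A_1$ is not pointed, then $\Zs(f)=\Zs(g)$
  and we may take $c=c'$. If $A_0$ is pointed, then $f\equiv c';\qm$ by
  \eqref{eq:disconnect}. The case where $A_1$ is pointed is symmetric.
  \qed
\end{proof}

\begin{corollary}[Bouncing]
  The pushout in sets of the span
  \[
    \hom(X_0\times X_1,A_j)\xleftarrow{\;\pi_i\;}\hom(X_i,A_j)
    \xrightarrow{\;\sigma_j\;}\hom(X_i,A_0+A_1)
  \]
  is also a pullback.
\end{corollary}

\begin{proof}
  Let $\sim_\pi$ and $\sim_\sigma$ be the kernels of the two maps. It is
  enough to show that they commute and that their intersection is
  equality. Indeed, if $\pi_i(f)$ and $\sigma_j(g)$ are identified in
  the pushout, there is then exactly one $h$ with
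  $f\sim_\pi h\sim_\sigma g$.

  Let $e_f$ be the arrow $\kappa;\iota$ for pruning along $\Zs(f)$. By
  \eqref{eq:closure}, $\Zs(f)$ and $\Zs(\sigma_j(f))$ have the same
  maximal dead nodes. So if $f\sim_\sigma g$, then
  $f^\circ\equiv g^\circ$ by Theorem~\ref{thm:cancel}, and
  $f\equiv e_f;g$ by Lemma~\ref{lem:recover}. Dually, there is an
  endomorphism $d_f$ of $A_j$ such that $f\sim_\pi g$ implies
  $f\equiv g;d_f$. Postcomposition can only enlarge $\Zs$, by
  \eqref{eq:push} and \eqref{eq:meaning}. By symmetry, then,
  $f\sim_\pi g$ implies $\Zs(f)=\Zs(g)$.

  If $f\sim_\sigma g$ and $f\sim_\pi g$, it follows that
  $f\equiv e_f;g\equiv g$, again by Lemma~\ref{lem:recover}.

  If $f\sim_\sigma h\sim_\pi g$, let $h'$ be $e_f;h;d_g$, so that
  $h'\equiv e_f;g\equiv f;d_g$. Since $\Zs(h)=\Zs(g)$, we have
  $\Zs(f)\subseteq\Zs(\sigma_j(f))=\Zs(\sigma_j(h))=\Zs(\sigma_j(g))$.
  Lemma~\ref{lem:recover} gives $e_f;g;\sigma_j\equiv g;\sigma_j$, that
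  is, $h'\sim_\sigma g$. Dually $f\sim_\pi h'$. So the two kernels
  commute. \qed
\end{proof}

\section{The decision procedure}
\label{sec:dp}

\noindent\textbf{The procedure.}~
For a term $t:X_0+X_1\to A$, define its restriction $t|_i:X_i\to A$ by
\[
  \{u_0,u_1\}|_i=u_i\,,\quad
  \bang|_i=\bang\,,\quad
  \sigma_j(u)|_i=\sigma_j(u|_i)\,,\quad
  \langle u,v\rangle|_i=\langle u|_i,v|_i\rangle\,.
\]
It denotes $\sigma_i;t$. Figure~\ref{fig:dp} defines the procedure by
cases on its first argument.

\begin{figure}[ht]
  \[
    \renewcommand{\arraystretch}{1.25}
    \begin{array}{|@{\quad}l@{\;\;}c@{\;\;}l@{\quad}|}
      \hline
      \multicolumn{3}{|l|}{\quad\equal(s,t)=\text{match $s$ with}}\\
      \quad\qm\text{ or }\bang & \mapsto & \text{true}\\
      \quad\eta(k) & \mapsto &
        \text{$k=k'$ in $\A$, where $t$ is $\eta(k')$}\\
      \quad\{s_0,s_1\} & \mapsto &
        \equal(s_0,t|_0)\text{ and }\equal(s_1,t|_1)\\
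      \quad\sigma_j(u) & \mapsto &
        \text{$\Zs(s)=\Zs(t)$ and, pruning along this set,}\\
        && \text{$r_j(t)$ is defined and }\equal(u^\circ,r_j(t))\\
      \quad\langle s_0,s_1\rangle\text{ or }\pi_i(u) & \mapsto &
        \text{the duals of the last two cases}\\
      \hline
    \end{array}
  \]
  \caption{The decision procedure for $\SP(\A)$}
  \label{fig:dp}
\end{figure}

Each clause gives a necessary and sufficient condition for $s\equiv t$.
For units, cotuples and tuples this is the universal property. Between
two generators, every term has the form $\eta(k')$ and no equation
applies. The clauses for $\sigma_j$ and $\pi_i$ are
Theorem~\ref{thm:cancel} and its dual. A recursive call replaces one
type by a child, and either keeps or prunes the other. So
$\hgt(X)+\hgt(A)$ decreases, and the procedure terminates with the
correct answer.

\smallskip

\noindent\textbf{Complexity.}~
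Terms and types are stored as trees, and pointer operations have unit
cost.

\begin{theorem}
  \label{thm:main}
  For any category $\A$, equality in $\SP(\A)$ of two cut-free terms
  $s,t:X\to A$ is decidable in time
  \[
    O\bigl((\hgt(X)+\hgt(A))\cdot|X|\cdot|A|\bigr)\,,
  \]
  together with at most $|X|\cdot|A|$ equality tests between arrows of
  $\A$ that occur in $s$ and $t$. For $\SP(\emptyset)$ no such tests are
  needed.
\end{theorem}

\begin{proof}
  We first show that one call, apart from its recursive calls, takes
  time $O(|X|\cdot|A|)$.

  Consider two distinct subterm occurrences in a term $X\to A$ whose
  codomain is the same node $B$. If one contains the other, then the
  outer one ends with a left rule and has a strictly larger domain.
  Otherwise they lie in different premises of a cotuple, and their
  domains are disjoint. This has two consequences.
  \begin{enumerate}
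  \item[(a)] There is at most one subterm for each pair of nodes
    $(Y,B)$, so the term has size at most $|X|\cdot|A|$.
  \item[(b)] For fixed $B$, the subterms $Y\to B$ that end with a right
    rule have pairwise disjoint domains. So the sizes $|Y|$ add up to at
    most $|X|$.
  \end{enumerate}
  Restrictions, prunings and residuals are computed in one pass over the
  types and the term, which by (a) is within the bound.

  To compute $\Zs$ and $\Us$, first mark the copointed nodes of $X$ and
  the pointed nodes of $A$. Store a set of zeros of $Y$ as a tree of the
  shape of $Y$, in which any subtree may be abbreviated by a mark
  \emph{all} or \emph{none}. It then takes constant time to form
  $\zeros Y$, or to form a set for $Y$ from sets for one or both of its
  children. Intersection, closure, comparison and the test for
  refutation take time $O(|Y|)$. Store subsets of $\ones B$ in the same
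  way. In Figure~\ref{fig:invariant}, an axiom now costs $O(1)$, a right
  rule at type $Y\to B$ costs $O(|Y|)$, and a left rule costs $O(|B|)$.
  By (a), (b) and the dual of (b), the total is $O(|X|\cdot|A|)$.

  Finally, give a call at type $X'\to A'$ the weight $|X'|\cdot|A'|$.
  Pruning does not enlarge a type, so the weights of the immediate
  recursive calls of any call add up to at most its own weight. Hence
  each level of the recursion has total weight at most $|X|\cdot|A|$,
  and there are at most $\hgt(X)+\hgt(A)$ levels. For the same reason
  the recursion has at most $|X|\cdot|A|$ leaves, and arrows of $\A$ are
  compared only at leaves, at most once at each. \qed
\end{proof}

\begin{thebibliography}{9}

\bibitem{CS01}
Cockett, J.R.B., Seely, R.A.G.:
\newblock Finite sum-product logic.
\newblock Theory Appl. Categ. \textbf{8} (2001) 63--99

\bibitem{HJ99}
Hu, H., Joyal, A.:
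\newblock Coherence completions of categories.
\newblock Theoret. Comput. Sci. \textbf{227} (1999) 153--184

\bibitem{HvG03}
Hughes, D.J.D., van Glabbeek, R.J.:
\newblock Proof nets for unit-free multiplicative-additive linear logic
  (extended abstract).
\newblock In: LICS 2003, IEEE Computer Society (2003) 1--10

\bibitem{DP09}
Do{\v{s}}en, K., Petri{\'c}, Z.:
\newblock Bicartesian coherence revisited.
\newblock In: Logic in Computer Science, Zbornik Radova \textbf{12}
  (2009). arXiv:0711.4961

\bibitem{CS09}
Cockett, R., Santocanale, L.:
\newblock On the word problem for $\Sigma\Pi$-categories, and the
  properties of two-way communication.
\newblock In: CSL 2009, Springer (2009). arXiv:0904.1529

\bibitem{Joyal95}
Joyal, A.:
\newblock Free bicomplete categories.
\newblock C. R. Math. Rep. Acad. Sci. Canada \textbf{17} (1995) 219--224

\bibitem{H11}
Heijltjes, W.:
\newblock Proof nets for additive linear logic with units.
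\newblock In: LICS 2011, IEEE Computer Society (2011) 207--216

\bibitem{H12}
Heijltjes, W.:
\newblock Graphical representation of canonical proof: two case studies.
\newblock PhD thesis, University of Edinburgh (2012)

\end{thebibliography}

\end{document}
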